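\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MA}{\mathcal{M}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\angle}{\measuredangle}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[A short proof of the quantitative Schur theorem]{A short proof of the quantitative Schur\\ comparison theorem in CAT($\mathbf{k}$) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


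\begin{abstract}
We give a short proof of the theorem of Ghomi and Stavroulakis which extends Schur's bow lemma, with its equality case and a formula for the deficit, to curves of finite total curvature in $\CAT(k)$ spaces. The main step is to minimize the endpoint distance over all curves in a model plane, convex or not, which turn in one direction and no faster than a given convex arc. The first variation then forces the minimizer to be the given arc.
\end{abstract}

\maketitle

\section{Introduction}

When a convex arc is partly straightened without changing its length, its ends move apart. This is Schur's comparison theorem \cite{schur}. Ghomi and Stavroulakis \cite{gs} recently proved it in spaces of curvature bounded above, together with rigidity and an exact expression for the gain in distance. Here we give a simpler proof of all three assertions.

Let $X_k$ be a $\CAT(k)$ space \cite{bh}, and $\M^2_k$ be the model plane of curvature $k$. Given a unit speed curve $\beta$ in $X_k$, and a partition $P=\{s=t_0<\dots<t_N=t\}$ whose consecutive points have distinct images $p_i:=\beta(t_i)$, set
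$$
\tau_\beta(P):=\sum_{i=1}^{N-1}\big(\pi-\angle(p_{i-1}p_ip_{i+1})\big),
\qquad
\kappa_\beta([s,t]):=\limsup_{|P|\to0}\tau_\beta(P).
$$
Here $\angle$ is the Alexandrov angle and $|P|$ is the mesh. The number $\kappa_\beta([s,t])$ is the \emph{total curvature} of $\beta$ on $[s,t]$, see \cite{ml,abg}. In \cite{gs} it is defined as the supremum of $\tau_\beta(P)$, which is the same when $k\leq0$; our proof covers that convention too, for every $k$ (Note \ref{note:sup}). The notation $\kappa_\beta\leq\kappa_\alpha$ means that this inequality holds on every interval. A curve $\alpha\colon[0,\ell]\to\M^2_k$ is \emph{convex} if it is one-to-one on $(0,\ell)$ and is contained in the boundary of its convex hull $\conv(\alpha)$.

\begin{theorem}[Ghomi--Stavroulakis]\label{thm:main}
Let $\alpha\colon[0,\ell]\to\M^2_k$ be a convex unit speed curve, where $\ell<\pi/\sqrt k$ if $k>0$. Then every unit speed curve $\beta\colon[0,\ell]\to X_k$ with $\kappa_\beta\leq\kappa_\alpha$ satisfies
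\begin{equation}\label{eq:schur}
|\beta(0)\beta(\ell)|\geq|\alpha(0)\alpha(\ell)|.
\end{equation}
If equality holds, then $\alpha(t)\mapsto\beta(t)$ extends to an isometry from $\conv(\alpha)$ onto $\conv(\beta)$.
\end{theorem}

The quantitative form of this result \cite[Thm.~6.1]{gs}, which expresses the deficit in \eqref{eq:schur} as an integral of moment arms, is included in Theorem \ref{thm:main2} below.

For polygons, \eqref{eq:schur} is Cauchy's arm lemma; see \cite{sz}, and \cite[9.63]{akp} for $\CAT(k)$ spaces. Sullivan \cite{sullivan} treated curves of finite total curvature in $\R^n$, and Ni \cite{ni} treated piecewise smooth curves in spheres. Versions in Cartan--Hadamard manifolds were obtained in \cite{ghomi,ghrs} by means of Reshetnyak's majorization theorem. Gromov \cite[Sec.~8]{gromov} discusses these inequalities, and related minimization problems, in constant curvature. None of these comparison results is used below.

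As in \cite{gs}, we pass to the model plane by majorization and then minimize the endpoint distance. In \cite{gs} the competitors are required to be convex. Since perturbations destroy convexity, this calls for a study of locally convex curves and a surgery which restores convexity. Closed curves are then handled by the theorems of Kirszbraun, Fenchel and Ni. Our main observation is that the convexity constraint can be dropped. If $\mu$ is the curvature measure of $\alpha$, we minimize over all curves whose curvature measure $\nu$ satisfies $0\leq\nu\leq\mu$. A minimizer must have $\nu=\mu$ on one side of the line through its ends, and $\nu=0$ on the other. A geodesic cannot leave a line and come back, so the second side is never visited, and it follows quickly that $\nu=\mu$. Closed curves are covered by the same lemma. The dichotomy for $\nu$ is an instance of the bang-bang principle, familiar from the control theoretic treatment of Dubins' problem \cite{johnson,st}. The moment arm, the comparison of angles in Lemma \ref{lem:critical}, and the continuation in the length used for Proposition \ref{prop:model} are adapted from \cite{gs}.

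In Section \ref{sec:measures} we describe curves in $\M^2_k$ by a linear differential equation, and in Section \ref{sec:moment} we differentiate this equation to obtain the moment arm identity. Section \ref{sec:model} contains the minimization. Section \ref{sec:major} carries Reshetnyak's theorem from polygons to curves. In Section \ref{sec:main} we finish the proof, obtaining the isometry of convex hulls directly from triangle comparison.

\section{Curves with Prescribed Curvature}\label{sec:measures}

Here we fix notation and recall some standard facts, cf.\ \cite{ar,ms}. Throughout, $\ell<\pi/\sqrt k$ if $k>0$. A curve of length $\ell$ lies in a ball of radius $\ell/2$, so points of its convex hull are joined by unique segments. Triangles with vertices on the curve have perimeter at most $2\ell$, so $\CAT(k)$ comparison applies to them. All measures are finite Borel measures on $(0,\ell)$.

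Realize $\M^2_k$ in $\R^3$ as a sphere, an affine plane, or a sheet of a hyperboloid, so that its isometries are matrices. Fix an orientation, a point $o$, and a unit vector $e$ at $o$. Let $J$ generate the counterclockwise rotations about $o$, let $A(0)$ generate the translations along the geodesic with initial velocity $e$, and put $A(\theta):=\exp(\theta J)A(0)\exp(-\theta J)$. For a bounded measurable function $K$ on $[0,\ell]$, the linear equation
\begin{equation}\label{eq:ode}
g'=g\,A(K),\qquad g(0)=I,
\end{equation}
has a unique Lipschitz solution, which consists of isometries. The curve $\gamma(t):=g(t)o$ has unit speed, the field $g(t)e$ is parallel along it, and $\gamma'$ makes the angle $K$ with this field. Up to orientation preserving isometries, $\gamma$ is the only curve with this \emph{angle function}. Adding a constant to $K$ just rotates $\gamma$. By Gr\"onwall's inequality, convergence of $K$ in $L^1$ implies uniform convergence of $g$. Further, if $K$ is replaced by $K+\epsilon K_1$ with $K_1$ bounded, then $g$ depends smoothly on $\epsilon$.

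For a signed measure $\nu$, let $\gamma_\nu$ be the curve with angle function
$$
K_\nu(t):=\nu\big((0,t)\big).
$$
We call $\nu$ its \emph{curvature measure}; in \cite{gs} it is denoted by $d\mathcal K_{\gamma_\nu}$. The curve $\gamma_\nu$ has one-sided tangents everywhere, and turns left at $t$ by the angle $\nu(\{t\})$.

A convex curve $\alpha$ is either a geodesic segment, or else it forms the boundary of $\conv(\alpha)$ together with its chord. Its proper subarcs are convex and are not closed. After a reflection we may assume that $\alpha$ \emph{turns left}, i.e., $\conv(\alpha)$ lies on its left. Then $\alpha$ has a curvature measure $\mu\geq0$, and the angle of $\conv(\alpha)$ at $\alpha(t)$ is $\pi-\mu(\{t\})>0$ for $0<t<\ell$. Given a partition $P$ of $[s,t]$, apply the Gauss--Bonnet theorem to the regions cut off from $\conv(\alpha)$ by the edges of the inscribed polygon. This gives
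\begin{equation}\label{eq:gb}
\tau_\alpha(P)=\mu\big((s,t)\big)+k\,S-\phi_s-\phi_t,
\end{equation}
where $S=O\big(\sum(t_i-t_{i-1})^2\big)$ is the total area of these regions, and $\phi_s,\phi_t\geq0$ are the angles between the polygon and $\alpha$ at the two ends. Letting $|P|\to0$, we obtain
\begin{equation}\label{eq:kappa}
\kappa_\alpha([s,t])=\mu\big((s,t)\big).
\end{equation}

\section{Moment Arms}\label{sec:moment}

Next we compute how the end of $\gamma_\nu$ responds to a change in $\nu$. Let $\sn_k$ be the solution of $y''+ky=0$ with $y(0)=0$, $y'(0)=1$. The \emph{moment arm} of a point $p\in\M^2_k$ about an oriented line $\L$ is $m_\L(p):=\sn_k(x)$, where $x$ is the signed distance from $p$ to $\L$, taken positive on the right of $\L$. For a curve $\gamma$ and a signed measure $\rho$, set
$$
\MA(\gamma,\rho):=\int m_\L\big(\gamma(t)\big)\,d\rho(t),
$$
where $\L$ is the line from $\gamma(0)$ to $\gamma(\ell)$. If $\gamma$ is closed, set $\MA(\gamma,\rho):=0$. The following identity is \cite[Thm.~3.1]{gs}.

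\begin{proposition}\label{prop:identity}
For any signed measures $\mu$, $\nu$, and $\rho:=\mu-\nu$,
$$
|\gamma_\nu(0)\gamma_\nu(\ell)|-|\gamma_\mu(0)\gamma_\mu(\ell)|=\int_0^1\MA(\gamma_{\mu-r\rho},\rho)\,dr.
$$
\end{proposition}

We derive it from a formula for the velocity
$$
V(\nu,\rho):=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\gamma_{\nu+\epsilon\rho}(\ell).
$$

\begin{lemma}\label{lem:variation}
Let $\nu$, $\rho$ be signed measures, $\L$ be any oriented line through $\gamma_\nu(\ell)$, and $U$ be its unit tangent at that point. Then
$$
\big\langle V(\nu,\rho),U\big\rangle=-\int m_\L\big(\gamma_\nu(t)\big)\,d\rho(t).
$$
\end{lemma}

\begin{proof}
Let $g$ solve \eqref{eq:ode} with $K=K_\nu+\epsilon K_\rho$, and denote the derivative at $\epsilon=0$ by a dot. At $\epsilon=0$, the matrix $R(t):=g(t)Jg(t)^{-1}$ generates the rotations about $\gamma_\nu(t)$. Since $dA/d\theta=JA-AJ$, equation \eqref{eq:ode} gives
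$$
(\dot g g^{-1})'=K_\rho\,g(JA-AJ)g^{-1}=-K_\rho R'.
$$
Integration by parts yields $\dot g(\ell)g(\ell)^{-1}=\int\big(R(t)-R(\ell)\big)\,d\rho(t)$. Apply both sides to $q:=\gamma_\nu(\ell)$. As $R(\ell)q=0$, we get
$$
V(\nu,\rho)=\int R(t)q\,d\rho(t).
$$
Here $R(t)q$ is the velocity of $q$ under counterclockwise rotation about $p:=\gamma_\nu(t)$. So it is orthogonal to $pq$ and has length $\sn_k|pq|$. By the law of sines in the right triangle formed by $p$, $q$, and the foot of $p$ on $\L$, its component along $U$ is $-m_\L(p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:identity}]
The function $D(r):=|o\,\gamma_{\mu-r\rho}(\ell)|$ is Lipschitz. Where $D(r)>0$, Lemma \ref{lem:variation} gives $D'(r)=\MA(\gamma_{\mu-r\rho},\rho)$. Where $D(r)=0$ and $D'(r)$ exists, both sides of this equation vanish. Integrating over $[0,1]$ completes the proof.
\end{proof}

\section{Extremal Curves in Model Planes}\label{sec:model}

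This section contains the main step. Fix a convex unit speed curve $\alpha\colon[0,\ell]\to\M^2_k$ which turns left, let $\mu$ be its curvature measure, and put
$$
\F:=\{\nu: 0\leq\nu\leq\mu\}.
$$
The curves $\gamma_\nu$, for $\nu\in\F$, need not be convex.

\begin{proposition}\label{prop:model}
Every $\nu\in\F$ satisfies $|\gamma_\nu(0)\gamma_\nu(\ell)|\geq|\alpha(0)\alpha(\ell)|$, with equality only if $\nu=\mu$.
\end{proposition}

We say that $\nu\in\F$ is \emph{critical} if there is an oriented line $\L$ containing both ends of $\gamma_\nu$, whose unit tangent $U$ at $\gamma_\nu(\ell)$ satisfies
\begin{equation}\label{eq:critical}
\big\langle V(\nu,\nu'-\nu),U\big\rangle\geq0\qquad\text{for all }\nu'\in\F.
\end{equation}
Since $\F$ is a convex set, any $\nu$ which minimizes the endpoint distance in $\F$ is critical, provided that $\gamma_\nu$ is not closed.

\begin{lemma}\label{lem:critical}
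If $\nu\in\F$ is critical, then $\nu=\mu$ or $\nu=0$.
\end{lemma}

\begin{proof}
Put $\gamma:=\gamma_\nu$ and $h:=m_\L\circ\gamma$, so that $h(0)=h(\ell)=0$. Take $\nu'$ in \eqref{eq:critical} to be the restriction of $\mu$ to $\{h>0\}$. By Lemma \ref{lem:variation},
$$
\int_{\{h>0\}}h\,d(\mu-\nu)+\int_{\{h<0\}}|h|\,d\nu\leq0.
$$
Hence
$$
\nu=\mu\ \text{ on }\{h>0\},\qquad\qquad\nu=0\ \text{ on }\{h<0\}.
$$
On a component of $\{h<0\}$, the curve $\gamma$ would be a geodesic of length at most $\ell$ with both ends on $\L$. Such a geodesic lies in $\L$. Thus $h\geq0$. If $h\equiv0$, then $\gamma$ runs along $\L$, and never turns back because the atoms of $\nu$ are less than $\pi$. So $\nu=0$.

Otherwise let $(a,b)$ be a component of $\{h>0\}$. There $\nu=\mu$, so after moving $\alpha$ we may assume that $\alpha=\gamma$ on $[a,b]$. If $(a,b)=(0,\ell)$ we are done. If not, let $C$ be the convex region bounded by $\alpha([a,b])$ and its chord, which lies on $\L$. Suppose that $a>0$, and let $\phi>0$ be the angle of $C$ at $\alpha(a)$. Measure directions at this point counterclockwise from $\alpha'_+(a)$. Those in $(0,\phi)$ point into $C$, and so those in $(\phi,\phi+\pi)$ point to the left of $\L$. The backward tangent $-\gamma'_-(a)$ has direction $\pi-\nu(\{a\})\in(0,\pi]$, and does not point to the left of $\L$, since $h\geq0$. On the other hand, $\pi-\mu(\{a\})$ is the angle of $\conv(\alpha)\supset C$ at $\alpha(a)$. Therefore
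$$
\pi-\nu(\{a\})\leq\phi\leq\pi-\mu(\{a\}).
$$
As $\nu\leq\mu$, both inequalities are equalities. So $\nu(\{a\})=\mu(\{a\})$, and the chord of $C$ lies on $\partial\conv(\alpha)$, which means that $\conv(\alpha)=C$. Symmetrically, if $b<\ell$, then $\nu(\{b\})=\mu(\{b\})$ and again $\conv(\alpha)=C$. Thus $\alpha$ runs along the chord of $C$ on $(0,a)\cup(b,\ell)$. On this set $\mu=0$, and so $\nu=0$ as well. Hence $\nu=\mu$ everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
For $0<t\leq\ell$, set
$$
\lambda(t):=\min_{\nu\in\F}|\gamma_\nu(0)\gamma_\nu(t)|.
$$
The minimum is attained. Indeed, the densities $d\nu/d\mu$ form a weakly compact subset of $L^2(\mu)$, and their weak convergence implies bounded pointwise convergence of $K_\nu$. The function $\lambda$ is $1$-Lipschitz. It is positive for small $t$, because $0\leq K_\nu(t)\leq K_\mu(t)\to0$, and so the tangents of $\gamma_\nu$ converge to $e$ as $t\to0$, uniformly in $\nu$.

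Suppose that $\lambda(t)>0$. By Lemma \ref{lem:critical}, applied to $\alpha|_{[0,t]}$, every minimizer equals $\mu$ or $0$ on $(0,t)$. In the second case $t=\lambda(t)\leq|\alpha(0)\alpha(t)|$, so $\mu=0$ on $(0,t)$ too. Thus in both cases the minimizer equals $\mu$ on $(0,t)$.

Consequently, on $(0,\ell)$ the continuous function $\lambda(t)/|\alpha(0)\alpha(t)|$ takes only the values $0$ and $1$, and it equals $1$ for small $t$. So $\lambda(t)=|\alpha(0)\alpha(t)|$ for all $t\in(0,\ell]$. This proves the inequality, and also settles the equality case when $\alpha$ is not closed.

Finally suppose that $\alpha$ and $\gamma_\nu$ are both closed. Then $\nu\neq0$, so by Lemma \ref{lem:critical} it is enough to verify \eqref{eq:critical} for the line through $o$ with direction $U:=-(\gamma_\nu)'_-(\ell)$. Fix $\nu'\in\F$ and $c>0$. Put $V:=V(\nu,\nu'-\nu)$ and $\gamma^\epsilon:=\gamma_{\nu+\epsilon(\nu'-\nu)}$. As $\epsilon\to0^+$, the tangents of $\gamma^\epsilon$ on $[\ell-c\epsilon,\ell]$ converge uniformly to $-U$, by \eqref{eq:ode}. So, in normal coordinates centered at the common endpoint,
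$$
\gamma^\epsilon(\ell-c\epsilon)=\epsilon(V+cU)+o(\epsilon).
$$
The distance of this point from the origin is at least
$$
\lambda(\ell-c\epsilon)=|\alpha(\ell)\alpha(\ell-c\epsilon)|=c\epsilon+o(\epsilon).
$$
Hence $|V+cU|\geq c$, that is, $|V|^2+2c\langle V,U\rangle\geq0$. Letting $c\to\infty$ gives $\langle V,U\rangle\geq0$.
\end{proof}

\section{Majorization}\label{sec:major}

To pass from $X_k$ to the model plane we need only the polygonal case of Reshetnyak's theorem \cite{reshetnyak}, \cite[Ch.~9]{akp}:

\smallskip
\emph{Let $p_0\dots p_N$ be a closed polygon in $X_k$, of perimeter less than $2\pi/\sqrt k$ if $k>0$. Then there is a convex polygon $\tilde p_0\dots\tilde p_N$ in $\M^2_k$, possibly degenerate, with the same side lengths, and with $|\tilde p_i\tilde p_j|\geq|p_ip_j|$ for all $i$, $j$.}
\smallskip

A unit speed curve $\tilde\beta\colon[0,\ell]\to\M^2_k$ is a \emph{majorization} of $\beta$ if $|\tilde\beta(s)\tilde\beta(t)|\geq|\beta(s)\beta(t)|$ for all $s$, $t$, with equality for $(s,t)=(0,\ell)$. The next result is essentially the first half of \cite[Thm.~5.1]{gs}. We prove it by the same approximation, but take the limit of the angle functions, which gives the curvature bound directly.

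\begin{proposition}\label{prop:major}
Let $\beta\colon[0,\ell]\to X_k$ be a unit speed curve of finite total curvature. Then there is a measure $\nu\geq0$ such that $\gamma_\nu$ is a majorization of $\beta$, and
\begin{equation}\label{eq:nu}
\nu\big((s,t)\big)\leq\kappa_\beta([s,t])\qquad\text{for all }s<t.
\end{equation}
If all atoms of $\nu$ are less than $\pi$, then $\gamma_\nu$ is convex.
\end{proposition}

\begin{proof}
Choose partitions $P_n=\{t_i\}$ of $[0,\ell]$ with $|P_n|\to0$, such that consecutive points $p_i:=\beta(t_i)$ are distinct. Any partition can be made so by inserting points. The lengths $\ell_n$ of the polygonal arcs $p_0\dots p_N$ converge to $\ell$. Close each arc by its chord, and apply Reshetnyak's theorem. Since $|\tilde p_{i-1}\tilde p_{i+1}|\geq|p_{i-1}p_{i+1}|$, the angle at $\tilde p_i$ is at least the comparison angle of $p_{i-1}p_ip_{i+1}$. Thus, for $0<i<N$,
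\begin{equation}\label{eq:angles}
\pi-\angle(\tilde p_{i-1}\tilde p_i\tilde p_{i+1})\leq\pi-\angle(p_{i-1}p_ip_{i+1}).
\end{equation}
After an isometry, the arc $\tilde p_0\dots\tilde p_N$ is $\gamma_{\nu_n}|_{[0,\ell_n]}$, where $\nu_n\geq0$ consists of atoms whose masses are the left sides of \eqref{eq:angles}. The $i$-th atom lies within $\ell-\ell_n$ of $t_i$, and the total mass is at most $\tau_\beta(P_n)$, which is bounded.

By Helly's selection theorem, we may assume that $K_{\nu_n}$ converges pointwise to a bounded nondecreasing function $K$. Let $\nu:=dK$ on $(0,\ell)$. Then $\gamma_{\nu_n}$ converges uniformly to a rotated copy of $\gamma_\nu$. The distance relations between the vertices pass to the limit, so $\gamma_\nu$ is a majorization of $\beta$. Let $s<s'<t'<t$. For large $n$, the vertices which give the atoms of $\nu_n$ in $[s',t']$, along with their neighbors, belong to a partition of $[s,t]$ with mesh at most $|P_n|$. So \eqref{eq:angles} yields $K(t')-K(s')\leq\kappa_\beta([s,t])$, and \eqref{eq:nu} follows.

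By Blaschke's selection theorem, a subsequence of the convex polygons converges to a convex set, with convergence of the arclength parametrized boundaries. So $\gamma_\nu$ is an arc of the boundary of a convex body, or of a doubly traced segment. In the latter case, $\gamma_\nu$ is a geodesic unless it turns back, and this requires an atom of mass at least $\pi$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

We can now prove the quantitative theorem of \cite{gs}, which contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:main2}
Let $\alpha$ and $\beta$ be as in Theorem \ref{thm:main}. Then $\beta$ has a convex majorization $\tilde\beta$ with $\kappa_{\tilde\beta}\leq\kappa_\beta$. For any convex majorization $\tilde\beta$, if $\mu$, $\nu$ are the curvature measures of $\alpha$, $\tilde\beta$, and $\alpha_r$ has curvature measure $\mu-r(\mu-\nu)$, then
\begin{equation}\label{eq:deficit}
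|\beta(0)\beta(\ell)|-|\alpha(0)\alpha(\ell)|=\int_0^1\MA(\alpha_r,\mu-\nu)\,dr.
\end{equation}
This quantity is nonnegative. It vanishes only if $\alpha(t)\mapsto\beta(t)$ extends to an isometry from $\conv(\alpha)$ onto $\conv(\beta)$.
\end{theorem}

For the last assertion we use the following basic properties of $X_k$, valid for triangles of perimeter less than $2\pi/\sqrt k$ when $k>0$ \cite[I.1.14, II.1.4, II.1.7]{bh}. Segments depend continuously on their ends. Angles obey the triangle inequality, and do not exceed comparison angles. Finally, the distance between points on two sides of a triangle is at most the corresponding distance in the comparison triangle, and at least that in the model hinge with the same angle. In particular, if an angle equals its comparison angle, then all distances between its two sides agree with those in the comparison triangle.

\begin{lemma}\label{lem:flat}
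Let $\alpha$ and $\beta$ be as in Theorem \ref{thm:main}, and suppose that $|\beta(s)\beta(t)|=|\alpha(s)\alpha(t)|$ for all $s$, $t$. Then $\alpha(t)\mapsto\beta(t)$ extends to an isometry from $\conv(\alpha)$ onto $\conv(\beta)$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ turns left and is not a geodesic. Let $u\in(0,\ell)$ be a point with $\mu(\{u\})=0$. For $s,t\neq u$, put $\theta_\beta(s,t):=\angle\big(\beta(s)\beta(u)\beta(t)\big)$, and define $\theta_\alpha$ similarly. Triangles inscribed in $\alpha$ are comparison triangles for those inscribed in $\beta$. So $\theta_\beta\leq\theta_\alpha$. We claim that $\theta_\beta=\theta_\alpha$.

For any small $\delta>0$, the points $u-\epsilon$, $u$, $u+\epsilon$ are consecutive in a partition of $[u-\delta,u+\delta]$ with mesh $\epsilon$. Thus, by \eqref{eq:kappa},
\begin{equation}\label{eq:straight}
\limsup_{\epsilon\to0}\big(\pi-\theta_\beta(u+\epsilon,u-\epsilon)\big)\leq\kappa_\beta([u-\delta,u+\delta])\leq\mu\big((u-\delta,u+\delta)\big).
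\end{equation}
Letting $\delta\to0$ shows that $\theta_\beta(u+\epsilon,u-\epsilon)\to\pi$. For small $\epsilon$, and after switching $s$ and $t$ if necessary, the points $\alpha(u)$, $\alpha(u+\epsilon)$, $\alpha(s)$, $\alpha(t)$, $\alpha(u-\epsilon)$ lie in this cyclic order on $\partial\conv(\alpha)$. Hence
$$
\theta_\beta(u+\epsilon,u-\epsilon)
\leq\theta_\alpha(u+\epsilon,s)+\theta_\beta(s,t)+\theta_\alpha(t,u-\epsilon)
\leq\pi-\theta_\alpha(s,t)+\theta_\beta(s,t).
$$
Letting $\epsilon\to0$ proves the claim.

It follows that the natural map from the union of the segments $\alpha(u)\alpha(s)$, $\alpha(u)\alpha(t)$ to that of $\beta(u)\beta(s)$, $\beta(u)\beta(t)$ preserves distances. Letting $u\to0$ through points which are not atoms of $\mu$, we find that the same is true for $u=0$ and all $s$, $t$. The segments $\alpha(0)\alpha(t)$ cover $\conv(\alpha)$. So mapping each of them onto $\beta(0)\beta(t)$ gives a well-defined, distance preserving map $\conv(\alpha)\to X_k$. Its image is convex, contains $\beta$, and consists of segments with ends on $\beta$. Thus the image is $\conv(\beta)$.
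\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Formula \eqref{eq:deficit} is Proposition \ref{prop:identity}, since a majorization has the same endpoint distance as $\beta$. For the other assertions we may assume that $\alpha$ turns left. Let $\tilde\beta:=\gamma_\nu$ be given by Proposition \ref{prop:major}. By \eqref{eq:nu} and \eqref{eq:kappa},
$$
\nu\big((s,t)\big)\leq\kappa_\beta([s,t])\leq\kappa_\alpha([s,t])=\mu\big((s,t)\big)
$$
for all $s<t$. So $0\leq\nu\leq\mu$. In particular the atoms of $\nu$ are less than $\pi$. Hence $\tilde\beta$ is convex, and $\kappa_{\tilde\beta}\leq\kappa_\beta$ by \eqref{eq:kappa} and \eqref{eq:nu}. Proposition \ref{prop:model} now gives
$$
|\beta(0)\beta(\ell)|=|\tilde\beta(0)\tilde\beta(\ell)|\geq|\alpha(0)\alpha(\ell)|.
$$
If equality holds, then $\nu=\mu$, so $\tilde\beta$ is congruent to $\alpha$. Thus $|\beta(s)\beta(t)|\leq|\alpha(s)\alpha(t)|$ for all $s$, $t$. The opposite inequality is \eqref{eq:schur}, which we have just proved, applied to the subarcs on $[s,t]$. Lemma \ref{lem:flat} completes the proof.
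\end{proof}

\begin{note}\label{note:sup}
When $k>0$, the supremum of $\tau_\beta(P)$ may exceed $\kappa_\beta$, see \cite{abg,ms}. Suppose that the hypothesis $\kappa_\beta\leq\kappa_\alpha$ is read in terms of suprema. Then \eqref{eq:gb} gives
$$
\kappa_\beta([s,t])\leq\sup_P\tau_\beta(P)\leq\sup_P\tau_\alpha(P)\leq\mu\big((s,t)\big)+c\,(t-s)^2,
$$
for a constant $c$, and this is all that the proof requires. The error term in \eqref{eq:straight} disappears as $\delta\to0$. To obtain $\nu\leq\mu$, subdivide $(s,t)$ finely at points which are not atoms of $\nu$, and sum the resulting inequalities.
\end{note}

\end{document}
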